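\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathcal R}
\newcommand{\T}{\mathcal T}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Pp}{\mathcal P}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\RP}{RP}
\DeclareMathOperator{\LP}{LP}
\DeclareMathOperator{\rank}{rank}

\title{Angles and lattices of projections in C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterise the C*-algebras whose projections form a lattice, as certain extensions by locally Rickart algebras. We also characterise those in which any two projections have positive angle. In neither result is the algebra assumed to be generated by its projections. For separable algebras, the two properties differ only through direct summands which do not contain three orthogonal nonzero projections.
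\end{abstract}

\maketitle

\section{Introduction}

A C*-algebra has the \emph{lattice property} if its projections form a lattice in their own order. Von Neumann algebras have this property, and so do AW*-algebras and Rickart C*-algebras \cite{kap,ber}. The Calkin algebra does not, by an example of Weaver discussed in \cite{bice}. A stronger requirement is the \emph{positive angle property}, that any two projections have positive angle. The von Neumann algebras satisfying it were determined by Topping \cite{top}.

Lazar \cite{laz1,laz2} proved that an AF algebra has the lattice property exactly when its finite dimensional *-subalgebras are directed, and described the unital AF algebras of this kind. Anoussis, Katavolos and Todorov \cite{akt} identified the latter condition with the positive angle property. Their main theorem states that an algebra $\A$ \emph{generated by its projections} has this property if and only if $\A=\K(\A)+\Z(\A)$, where $\K(\A)$ is the ideal of compact elements and $\Z(\A)$ is the centre. Later Bice \cite{bice} treated algebras of real rank zero in which every decreasing sequence of nonzero projections has a nonzero lower bound; there, two projections have an infimum only if their angle is positive. We are not aware of an earlier structure theorem for the lattice property in general.

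Here we characterise both properties for arbitrary C*-algebras.

Section 2 removes the hypothesis on generation from the theorem of \cite{akt}: the positive angle property holds exactly when each projection is a finite rank perturbation of a central projection (Theorem \ref{angle}).

In Section 3 we assume only the lattice property, and show that three orthogonal projections force the existence of supports and polar decompositions.

Section 4 contains the main result, Theorem \ref{main}. An algebra has the lattice property if and only if it is an extension $0\to\J\to\A\to\C\to0$, subject to two finiteness conditions, in which $\J$ is \emph{locally Rickart} and $\C$ is \emph{thin}. These classes take over the roles which algebras of compact operators and abelian algebras play in \cite{akt}. Thin algebras are described only through their projections. They necessarily include all unital algebras without three orthogonal nonzero projections, for which the lattice property is automatic.

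It follows that a simple unital algebra with three orthogonal nonzero projections has the lattice property if and only if it is Rickart. The same is true of $M_n(\mathcal B)$ for $n\ge3$ and any unital $\mathcal B$. Moreover, a unital algebra whose projections form a complete lattice is an AW*-algebra, up to a thin direct summand. Unlike Kaplansky's axioms \cite{kap} and the criteria of Sait\^o and Wright \cite{sw}, these statements assume nothing about maximal abelian subalgebras.

In Section 5 we make the description explicit for algebras which do not contain $\ell^\infty$ (Theorem \ref{sep}). In particular, Lazar's equivalence extends to all separable algebras of real rank zero, and such an algebra is AF as soon as its projections form a lattice.

\medskip
\noindent\textbf{Notation.}
We write $\Pp(\A)$ for the set of projections of $\A$, and $\tilde\A$ for its unitisation, with $\tilde\A=\A$ if $\A$ is unital. We put $p^\perp=1-p\in\tilde\A$ and $[a,b]=ab-ba$. A \emph{corner} is a subalgebra $e\A e$ with $e\in\Pp(\A)$. Ideals are two-sided, and are closed only when this is stated. The \emph{height} of a representation $\rho$ of $\A$ is the supremum of the numbers $n$ for which there are pairwise orthogonal $e_1,\dots,e_n\in\Pp(\A)$ with all $\rho(e_i)\neq0$. The height of $\A$ is that of a faithful representation.

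\section{The positive angle property}

Two projections $p,q\in\A$ have \emph{positive angle} if $\|pq-e\|<1$, where $e$ is their infimum in $\A^{**}$. By \cite[Proposition 2.2]{akt}, this happens exactly when $1$ is not an accumulation point of $\spec(pqp)$. In that case their infimum and supremum in $\A^{**}$ belong to $\A$.

We shall use graph projections, as in Halmos \cite{hal}. Given $p\in\Pp(\A)$ and $x\in p^\perp\A p$, let $b$ be the inverse of $p+x^*x$ in $p\A p$. Then $g(x)=(p+x)b(p+x)^*$ is a projection in $\A$, and
\begin{equation}\label{graph}
p\,g(x)\,p=b,\qquad p^\perp g(x)\,p=xb .
\end{equation}

The ideal $\K(\A)$ is a $c_0$-sum of algebras $\K(H_j)$ (see \cite[Section 4]{akt}), and each $a\in\tilde\A$ acts on $H_j$ as an operator $a_j$. Let $\F(\A)$ consist of the elements of $\K(\A)$ of finite rank on $\bigoplus H_j$. It is an ideal of $\A$, and is the union of the finite dimensional corners.

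The first result concerns a single projection. The construction of $z$ in its proof is that of \cite[Proposition 4.5]{akt}.

\begin{proposition}\label{local}
For a projection $p$ in a C*-algebra $\A$, the following are equivalent:

(i) $p$ has positive angle with every projection of $\A$;

(ii) $p^\perp\A p\subseteq\F(\A)$;

(iii) $p-z\in\F(\A)$ for some central projection $z\in\A$;

(iv) $p\in\Z(\A)+\K(\A)$.
\end{proposition}

\begin{proof}
(i)$\Rightarrow$(ii) By \eqref{graph}, $0$ is not an accumulation point of $\spec(x^*x)$ for any $x\in p^\perp\A p$. Hence the partial isometry $v$ in the polar decomposition of $x$ lies in $p^\perp\A p$. Put $s=v^*v$. If $a\in s\A s$ is selfadjoint and $\lambda\in\mathbb R$, the same observation applied to $v(a-\lambda s)$ shows that $\lambda$ is not an accumulation point of $\spec(a)$. So all selfadjoint elements of $s\A s$ have finite spectrum, and $s\A s$ is finite dimensional. Thus $x=xs\in\F(\A)$.

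(ii)$\Rightarrow$(i) For $q\in\Pp(\A)$, put $a=pqp$ and $x=p^\perp qp$. Then $a-a^2=x^*x$ has finite spectrum, and hence so does $a$.

Clearly (iii) implies (ii) and (iv). Conversely, assume (ii) or (iv). Then $p^\perp\A p\subseteq\K(\A)$. We claim that the numbers $d_j=\min(\rank p_j,\rank p_j^\perp)$ have finite sum. Under (ii), this holds because otherwise $p^\perp\K(\A)p$ would contain an operator of infinite rank. Under (iv), each $p_j$ is a scalar plus a compact operator $k_j$, so $d_j<\infty$. Also $d_j=0$ whenever $\|k_j\|<1/2$, which is true for all but finitely many $j$.

Let $e$ be the sum of those $p_j$ with $\rank p_j\le\rank p_j^\perp$, and $f$ the sum of the $p_j^\perp$ over the other indices. Then $e,f\in\F(\A)$, and $z=p-e+f$ is a projection which acts as $0$ or $1$ on every $H_j$. The elements of $z^\perp\A z$ lie in $\K(\A)$ and vanish on every $H_j$. So $z$ is central.
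\end{proof}

\begin{theorem}\label{angle}
For any C*-algebra $\A$, the following are equivalent:

(i) $\A$ has the positive angle property;

(ii) $\Pp(\A)\subseteq\Pp(\Z(\A))+\F(\A)$;

(iii) $\Pp(\A)\subseteq\Z(\A)+\K(\A)$;

(iv) there is an extension $0\to\K\to\A\to\C\to0$, with $\K$ a C*-algebra of compact operators, such that each projection of $\C$ is central and is sent by the Busby invariant into the centre of $M(\K)/\K$.
\end{theorem}

\begin{proof}
The first three conditions are equivalent by Proposition \ref{local}.

(ii)$\Rightarrow$(iv) Take $\K=\K(\A)$. A selfadjoint lift $a$ of a projection of $\C$ has countable spectrum, since $a^2-a\in\K$. Functional calculus therefore gives a lift which is a projection, and (ii) gives one which is central. A central element acts as a scalar on each $H_j$, so it is central in $M(\K)$.

(iv)$\Rightarrow$(i) Let $p\in\Pp(\A)$ and $x\in p^\perp\A p$. Then $x\in\K$. Let $x=v|x|$ be the polar decomposition in the von Neumann algebra $M(\K)$. The multiplier defined by $p$ is central modulo $\K$, and $v=p^\perp vp$. Hence $v\in\K$, so $v$ has finite rank and $x\in\F(\A)$. Apply Proposition \ref{local}.
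\end{proof}

When $\A$ is generated by its projections, (iii) becomes the equality $\A=\K(\A)+\Z(\A)$ of \cite[Theorem 4.6]{akt}. The Toeplitz algebra satisfies (iii) but not this equality.

\section{Lattices of projections}

From now on, suprema and infima are taken in the ordered set of projections of the algebra under consideration.

A projection $r$ is the \emph{right support} $\RP(a)$ of $a\in\A$ if, for $y\in\tilde\A$, we have $ay=0$ exactly when $ry=0$. The \emph{left support} is $\LP(a)=\RP(a^*)$. If $a$ is selfadjoint, $\RP(a)$ commutes with everything that commutes with $a$. A unital C*-algebra is \emph{Rickart} if all its elements have right supports. This property passes to corners. We use the theorem of Ara and Goldstein \cite{ag}: \emph{if $\mathcal B$ is a Rickart C*-algebra, then so is $M_n(\mathcal B)$ for every $n$.}

\begin{lemma}\label{supp}
Suppose that $b\in\A$ and that $b^*b$ lies in a Rickart corner $e\A e$. Then $\RP(b)$ exists. If $b\neq0$, then $b\A$ contains a nonzero partial isometry $w$ with $w^*w\le\RP(b)$, and hence the nonzero projection $ww^*$.
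\end{lemma}

\begin{proof}
We have $by=0$ exactly when $b^*b(eyy^*e)=0$. So the support of $b^*b$ in $e\A e$ is $\RP(b)$. For $0<\delta<\|b\|^2$, the projection $r=\RP((b^*b-\delta)_+)$ is nonzero, commutes with $b^*b$, and satisfies $rb^*b\ge\delta r$. Take $w=b(rb^*b)^{-1/2}$, the inverse being computed in $r\A r$.
\end{proof}

\begin{lemma}\label{unit}
If $\Pp(\A)$ is upward directed and any two of its elements have an infimum, then $\A$ and $\tilde\A$ have the lattice property.
\end{lemma}

\begin{proof}
If $e\ge p,q$, then $e-(e-p)\wedge(e-q)$ is the least upper bound of $p,q$ among the projections below $e$. It does not change when $e$ is enlarged, so by directedness it is $p\vee q$.

If $\A$ is not unital, the remaining projections of $\tilde\A$ are the $p^\perp$, $p\in\Pp(\A)$. Put $e=p\vee q$. Then $p\wedge(e-q)$ is the infimum of $p$ and $q^\perp$. Also $e^\perp$ is the infimum of $p^\perp$ and $q^\perp$. Indeed, let $r\in\Pp(\A)$. If $r^\perp\le p^\perp,q^\perp$, then $r\ge e$. If $r\le p^\perp,q^\perp$, then $r\vee e-r\ge p,q$, so $r\le e^\perp$. Suprema in $\tilde\A$ are obtained by taking complements.
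\end{proof}

\emph{For the rest of this section, $\A$ is a unital C*-algebra with the lattice property.}

\begin{lemma}\label{cover}
Let $e,f$ be orthogonal projections and $x\in f\A e$. There is a least projection $s\le e$ with $xs=x$, and a least projection $t\le f$ with $tx=x$. Moreover:

(a) $s$ commutes with each selfadjoint $b\in e\A e$ which commutes with $|x|$;

(b) if $d\in s\A$ and $xd=0$, then $d\A(s+t)^\perp=0=(s+t)^\perp\A d$.
\end{lemma}

We call $s$ and $t$ the \emph{right} and \emph{left covers} of $x$. They need not be supports, as $M_2(C[0,1])$ shows.

\begin{proof}
Form $g(x)$ with $p=e$. By \eqref{graph}, a projection $k\le e$ satisfies $k\le g(x)$ exactly when $xk=0$. Thus $s=e-e\wedge g(x)$, and $t$ is obtained in the same way from $x^*$. By minimality, the covers do not change if $e,f$ are replaced by larger orthogonal projections.

(a) Conjugation by $\exp(i\lambda b)$, $\lambda\in\mathbb R$, fixes $e$ and $|x|$. It therefore fixes $s$.

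(b) We may take $e=t^\perp$ and $f=t$. Put $k=(s+t)^\perp$. For $a\in\A$, the element $b=dak+ka^*d^*$ lies in $e\A e$ and satisfies $xb=0$. By (a), $dak=sbk=0$. Consequently $(kad)(kad)^*=0$ as well.
\end{proof}

Call a projection $e$ \emph{small} if there are $w_0=e,w_1,w_2\in\A$ with $w_i^*w_j=\delta_{ij}e$. The elements $e_{ij}=w_iw_j^*$ are then matrix units, with $e_{00}=e$. Subprojections and unitary conjugates of small projections are small. Let $\R$ be the ideal generated by the small projections, and $\J$ its closure. Thus $\J$ is the closed ideal generated by the copies of $M_3$ in $\A$.

\begin{lemma}\label{small}
(a) If $e$ is small, then $e\A e$ is Rickart.

(b) If $d\in\A$ and $d\J\neq0$, then $d\A$ contains a nonzero projection.

(c) If $s$ is the right cover of $x$, $d\in s\A$ and $xd=0$, then $d\J=0$.
\end{lemma}

\begin{proof}
(a) Let $b\in e\A e$, and let $s$ be the right cover of $x=w_1b\in e_{11}\A e$. Then $bs=b$. If $by=0$, then $d=sy$ satisfies $xd=0$. Lemma \ref{cover}(b) gives $e_{22}\A d=0$, so $d=w_2^*w_2d=0$. Hence $s=\RP(b)$.

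(b) There are $a\in\A$ and a small $e$ with $dae\ne0$. Apply Lemma \ref{supp} to $dae$.

(c) A projection $k\in d\A$ satisfies $k\le s$ and $xk=0$. It vanishes by the minimality of $s$, so (b) applies.
\end{proof}

The next proposition is the central step. Its second half recovers a partial isometry from a projection, adapting Kaplansky's device for adding orthogonal equivalences \cite{kap}.

\begin{proposition}\label{polar}
Let $e_1,e_2,e_3$ be pairwise orthogonal projections. Let $x\in e_2\A e_1$ and $y\in e_3\A e_1$ satisfy $x^*x\le\lambda y^*y$ for some $\lambda>0$. Then $x=v|x|$ for a partial isometry $v\in e_2\A e_1$ with $v^*v$ small.

In particular, $ab\in\R$ whenever $a\in e_2\A e_3$ and $b\in e_3\A e_1$.
\end{proposition}

\begin{proof}
Put $h=|x|$, and let $y=w|y|$ be the polar decomposition in $\A^{**}$. Since $h$ lies in the closure of $|y|\A$, we have $wh\in e_3\A e_1$ and $|wh|=h$. Replacing $y$ by $wh$, we may assume that $|x|=|y|=h$.

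\emph{We first show that $h\in\J$.} Fix $\varepsilon>0$, put $h_\varepsilon=(h-\varepsilon)_+$, and let $s_\varepsilon$ be the right cover of $xh_\varepsilon$. It commutes with $h$, and $s_\varepsilon h_\varepsilon=h_\varepsilon$. The element $d=s_\varepsilon(\varepsilon-h)_+$ satisfies $xh_\varepsilon d=0$. Hence $e_3\A d=0$ by Lemma \ref{cover}(b), so $yd=0$ and $hd=0$. This means that $\spec(s_\varepsilon h)$ does not meet $(0,\varepsilon)$.

Let $r\in\A$ be the spectral projection of $s_\varepsilon h$ for $[\varepsilon,\infty)$, and $b$ the inverse of $rh$ in $r\A r$. Then $xb$ and $yb$ are partial isometries with initial projection $r\le e_1$, and with final projections below $e_2$ and $e_3$. Thus $r$ is small and $h_\varepsilon=rh_\varepsilon\in\R$. Let $\varepsilon\to0$.

\emph{We now construct $v$.} Put $a_\pm=h\pm x\in\J$. Then $a_\pm^*a_\pm=2h^2$ and $a_+^*a_-=0$. Let $q_\pm$ be the right cover of $ya_\pm^*\in e_3\A(e_1+e_2)$. Since $ya_\pm^*$ and $a_\pm^*$ have the same right annihilator, $q_\pm$ is the least projection below $e_1+e_2$ with $q_\pm a_\pm=a_\pm$. The symmetry $\sigma=1-2e_2$ satisfies $\sigma a_\pm=a_\mp$, so $\sigma q_+\sigma=q_-$.

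The element $d=q_+a_-$ satisfies $ya_+^*d=0$, so $d\J=0$ by Lemma \ref{small}(c). As $d\in\J$, we get $d=0$. Hence $q_-\le e_1+e_2-q_+$. Therefore $u=q_+-q_-$ is a selfadjoint partial isometry which anticommutes with $\sigma$, and $uh=\frac12(a_+-a_-)=x$. So $v=ue_1$ is a partial isometry in $e_2\A e_1$ with $vh=x$.

Let $s$ be the least projection below $e_1$ with $hs=h$; it is the right cover of both $x$ and $y$. From $hv^*vh=h^2$ we get $v^*v\ge s$, and replacing $v$ by $vs$ gives $v^*v=s$. Interchanging $x$ and $y$ gives a partial isometry in $e_3\A e_1$ with the same initial projection. Thus $s$ is small.

For the last assertion take $x=ab$ and $y=b$.
\end{proof}

\begin{proposition}\label{rick}
(a) Every element of $\R$ has left and right supports, and they lie in $\R$. Every finite subset of $\R$ lies in a Rickart corner $e\A e$ with $e\in\R$.

(b) Every projection in $\R$ is a finite orthogonal sum of small projections.
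\end{proposition}

\begin{proof}
(a) First let $a\in\A e$, with $e=e_{00}$ small, and put $f=(e_{00}+e_{11})^\perp$. Proposition \ref{polar}, applied to $x=fa$ and $y=w_1$, gives $fa=v|fa|$ with $v\in f\A e$. Hence $a\in g\A g$, where $g=e_{00}+e_{11}+vv^*\in\R$. The partial isometry $e_{00}+e_{11}+w_2v^*$ identifies $g\A g$ with a corner of $M_3(e\A e)$. So $g\A g$ is Rickart by \cite{ag}, and $\LP(a)$ exists and lies in $\R$.

Next let $a_k\in\A e_k$ for $1\le k\le n$, with each $e_k$ small. Define
\begin{equation}\label{gs}
l_0=0,\qquad l_k=l_{k-1}+\LP(l_{k-1}^\perp a_k).
\end{equation}
By induction, $l_n$ is a projection in $\R$, and $yl_n=0$ exactly when $ya_k=0$ for all $k$.

Each element of $\R$ is a finite sum of products $a_kb_k$, with $a_k$ of this form. Treating the elements of a finite subset of $\R$ together with their adjoints, we find that the subset lies in $l\A l$ for some projection $l\in\R$. Write $l=\sum_kc_ke_kd_k$, with $e_k$ small. For $a\in l\A l$, we have $ya=0$ exactly when $yac_ke_k=0$ for all $k$. So \eqref{gs}, applied to the elements $ac_ke_k$, produces $\LP(a)\le l$. This proves (a).

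(b) Let $r\in\R$ be a projection. Since the unitaries span $\A$, we can write $r=\sum_ke_kb_k$ with $e_k$ small. Applying \eqref{gs} to $a_k=re_k$ gives $l_n=r$. Thus $r$ is an orthogonal sum of projections $l=\LP(fe)$, with $f$ a projection and $e$ small. It suffices to show that $l$ is unitarily equivalent to $m=\RP(fe)\le e$.

Note that $lm=fe$. Take a Rickart corner $g\A g$ containing $l$ and $m$, and put $h=l+m-g$. Then $hl=ml=mh$ and $lh=lm=hm$. It follows that $|h|$ commutes with $l$, and that $l,m\le k:=\RP(h)$. The element $u=\RP(h_+)-\RP(h_-)$ satisfies $u^2=k$ and $u|h|=h$. So $(ul-mu)|h|=0$, whence $ul=mu$. The unitary $u+k^\perp$ conjugates $l$ to $m$.
\end{proof}

\section{The lattice property}

\begin{definition}
A C*-algebra $\J$ is \emph{locally Rickart} if $\Pp(\J)$ is upward directed, every corner of $\J$ is Rickart, and the union $\J_0$ of the corners is dense in $\J$.

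A C*-algebra $\C$ is \emph{thin} if, for all $p,q\in\Pp(\C)$, there is a least central projection $z\in\C$ with $z[p,q]=[p,q]$, and each projection below $zp$ has the form $cp$ for a central projection $c\le z$.
\end{definition}

Algebras of compact operators are locally Rickart. By Proposition \ref{rick}, so is the ideal $\J$ of Section 3. In that case $\J_0=\R$, because a projection in the closure of an ideal belongs to the ideal.

An algebra whose projections are all central is thin. So is any unital algebra of height two. Indeed, its projections other than $0$ and $1$ are minimal, and if one of them is central then all of them are.

\begin{lemma}\label{thin}
A thin algebra $\C$ has the lattice property. If $\rho$ is a representation of $\C$, and $\rho(\C)$ has no central projection other than $0$ or the identity operator, then $\rho$ has height at most two.
\end{lemma}

\begin{proof}
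Let $p,q,z$ be as in the definition. If $r\le zp,zq$, then $r=cp=c'q$ with central $c,c'\le z$. Thus $cc'p=r=cc'q$, so $cc'[p,q]=0$. Hence $cc'=0$ and $r=0$. It follows that $p\wedge q=z^\perp pq$. Since $z+z^\perp(p+q-pq)$ is a projection above $p$ and $q$, Lemma \ref{unit} applies.

Suppose that $e_1,e_2,e_3$ are pairwise orthogonal with all $\rho(e_i)\neq0$, and put $p=e_1+e_2$. Then $\rho(p)$ is not central, so $\rho(x)\ne0$ for some $x\in p^\perp\C p$. For $q=g(x)$ we get $\rho([p,q])\ne0$, whence $\rho(z)=1$. Writing $ze_1=cp$, we find that $\rho(e_1)$ is $0$ or $\rho(p)$, a contradiction.
\end{proof}

\begin{lemma}\label{lift}
Let $\J$ be a locally Rickart closed ideal of any C*-algebra $\A$, and $\pi$ the quotient map. Then $\J_0$ is an ideal of $\tilde\A$, and:

(a) $(b-\varepsilon)_+\in\J_0$ for all positive $b\in\J$ and all $\varepsilon>0$;

(b) if $p\in\Pp(\tilde\A)$, each projection of $\A/\J$ below $\pi(p)$ lifts to a projection of $\A$ below $p$;

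(c) if $p,q\in\Pp(\tilde\A)$, $p^\perp\J p\subseteq\J_0$ and $qp\in\J$, then $qp\in\J_0$.
\end{lemma}

\begin{proof}
By directedness, $\J_0$ is a *-subalgebra. If $a\in e\J e$ and $u\in\tilde\A$ is unitary, then $ua\in f\J f$ for any $f\in\Pp(\J)$ above $e$ and $ueu^*$. So $\J_0$ is an ideal. Being dense in $\J$, it contains the Pedersen ideal of $\J$ \cite[5.6.1]{ped}. This gives (a).

(b) Take a selfadjoint lift $a\in p\A p$. The projection $e=\RP((|a^2-a|-\frac18)_+)\in\J$ commutes with $a$ and lies below $p$. The lift $a'=ae^\perp$ satisfies $\|a'^2-a'\|\le\frac18$, so $\frac12\notin\spec(a')$. Take its spectral projection for $(\frac12,\infty)$.

(c) Put $a=pqp\in\J$ and $x=p^\perp qp\in\J_0$. Then $a-a^2=x^*x$, and $e=\RP(x^*x)\in\J_0$ commutes with $a$. Thus $ae^\perp$ is a projection in $\J$, and $qp=ae+ae^\perp+x\in\J_0$.
\end{proof}

\emph{In the next two propositions $\A$, $\R$ and $\J$ are as in Section 3, and $x\in p^\perp\A p$ has right cover $s$ and left cover $t$.}

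\begin{proposition}\label{central}
(a) The projection $z=s+t$ satisfies $z^\perp\A z\subseteq\R$.

(b) If $r\le s$ is a projection, then $xr$ has right cover $r$, and $(s-r)\A r\subseteq\R$.

(c) Every orthogonal sequence of projections below $s$ has a supremum.
\end{proposition}

\begin{proof}
(a) Let $y\in z^\perp\A s$. By Proposition \ref{polar}, $yx^*\in\R$. Put $l=\LP(yx^*)\le z^\perp$ and $d=y^*l^\perp$. Then $d\in s\A z^\perp$ and $xd=0$, so $d=0$ by Lemma \ref{cover}(b). Hence $y=ly\in\R$. The same argument for $x^*$ gives $z^\perp\A t\subseteq\R$.

(b) If $r'\le r$ and $xr'=xr$, then $x(s-r+r')=x$, so $r'=r$. Let $t_r\le t$ be the left cover of $xr$. By (a), $(s-r)\A r\subseteq(r+t_r)^\perp\A(r+t_r)\subseteq\R$.

(c) Let $(r_n)$ be the sequence. Put $h=\sum2^{-n}r_n$, and let $s'\le s$ be the right cover of $xh$. If $g\ge r_n$ for all $n$, then $h(g\wedge s)=h$, so $s'\le g$. It remains to show that $k=s-s'$ is orthogonal to each $r_n$.

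Since $xhk=0$, Lemma \ref{small}(c) shows that $hk$ lies in the annihilator $\mathcal N$ of $\J$, which is a closed ideal. Hence $r_nk=2^nr_nhk\in\mathcal N$. By (b), $[r_n,k]\in\R\cap\mathcal N=0$. Thus $r_nk$ is a projection below $s$, and $xr_nk=2^nxhkr_n=0$. The minimality of $s$ gives $r_nk=0$.
\end{proof}

\begin{proposition}\label{closed}
If $x\in\J$, then $s\in\R$. In particular, $p^\perp\J p\subseteq\R$.
\end{proposition}

\begin{proof}
By Lemma \ref{lift}(a), the projections $\RP((|x|-\frac1n)_+)$ exist and lie in $\R$. They increase and lie below $s$. If $g$ lies above all of them, then $x(g\wedge s)=x$; so their supremum is $s$. By Proposition \ref{rick}(b), $s$ is the supremum of an orthogonal sequence $(r_n)$ of small projections. Choose $w_{n,0}=r_n,w_{n,1},w_{n,2}$ with $w_{n,i}^*w_{n,j}=\delta_{ij}r_n$. We shall make these systems orthogonal to one another by removing from $s$ a projection in $\R$.

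Enumerate the elements $w_{n,i}^*w_{n',j}\in r_n\A r_{n'}$, $n\ne n'$, as $a_1,a_2,\dots$. Starting from $f_0=s$, define
\[
y_k=f_{k-1}a_kf_{k-1},\quad l_k=\LP(y_k),\quad m_k=\RP(y_k),\quad f_k=f_{k-1}-l_k-m_k .
\]
Inductively, $f_k$ is a projection commuting with every $r_n$. Indeed, $y_k\in\R$, and $l_k\le f_{k-1}r_n$, $m_k\le f_{k-1}r_{n'}$ for the relevant $n\neq n'$. All the $l_k$ and $m_k$ are pairwise orthogonal. So $l=\bigvee l_k$ and $m=\bigvee m_k$ exist by Proposition \ref{central}(c), and are orthogonal. They commute with $r_n$, because conjugation by $1-2r_n$ fixes all $l_k$ and $m_k$.

By Proposition \ref{central}(b), $y=\sum2^{-k}y_k\in l\A m\subseteq\R$. Since $l_ky=ym_k=2^{-k}y_k$, we have $l_k\le\LP(y)$ and $m_k\le\RP(y)$ for all $k$. Hence $l,m\in\R$.

Put $f=s-l-m$. Then $f=\bigvee r_nf$: if $g$ lies above all $r_nf$, then $(g\wedge f)+l+m$ lies above all $r_n$. Also $fa_kf=fy_kf=0$ for all $k$. So the elements $v_{n,i}=w_{n,i}f$ satisfy
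\[
v_{n,i}^*v_{n',j}=\delta_{nn'}\delta_{ij}\,r_nf .
\]
For $i=1,2$, the final projection of $v_{n,i}$ is orthogonal to every $r_{n'}f$, and hence to $f$. Thus $x_i=\sum_n2^{-n}v_{n,i}$ lies in $f^\perp\A f$, and $|x_1|=|x_2|=\sum2^{-n}r_nf$.

Let $g\le f^\perp$ be the left cover of $x_1$. By minimality, $g\le f^\perp-v_{n,2}v_{n,2}^*$ for each $n$. Therefore $x_2\in(f+g)^\perp\A f$, and Proposition \ref{polar} gives $x_1\in\R$. As $\RP(x_1)$ lies above every $r_nf$, we obtain $f\in\R$. So $s=f+l+m\in\R$.
\end{proof}

\begin{theorem}\label{main}
For any C*-algebra $\A$, the following are equivalent:

(i) $\A$ has the lattice property;

(ii) there is an extension $0\to\J\to\A\xrightarrow{\pi}\C\to0$, with $\J$ locally Rickart and $\C$ thin, such that for all $p,q\in\Pp(\A)$
\begin{itemize}
\item[$(\alpha)$] $p^\perp\J p\subseteq\J_0$;
\item[$(\beta)$] if $\pi(p)\wedge\pi(q)=0$, then $p\J\cap q\J\subseteq e\J$ for some $e\in\Pp(\J)$.
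\end{itemize}
When these hold, one can take for $\J$ the closed ideal generated by the copies of $M_3$ in $\A$.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) By Lemma \ref{unit}, the preceding results apply to $\tilde\A$. Its ideal $\J$ lies in $\A$, since $M_3$ has no characters. We have seen that $\J$ is locally Rickart, and $(\alpha)$ is Proposition \ref{closed}.

\emph{The algebra $\C=\A/\J$ is thin.} By Lemma \ref{lift}(b), any two of its projections have the form $\pi(p),\pi(q)$ with $p,q\in\Pp(\A)$. Let $s,t$ be the covers of $x=p^\perp qp$. They lie below $p\vee q$, and so belong to $\A$. By Proposition \ref{central}(a), $z=\pi(s+t)$ is central. Since $[p,q]=x^*-x$, a central projection $c$ satisfies $c\,\pi([p,q])=\pi([p,q])$ exactly when $c\,\pi(x)=\pi(x)$. This holds for $c=z$.

Given any such $c$, lift $c^\perp\pi(s)$ to a projection $r\le s$. Then $xr\in\J$, and $xr$ has right cover $r$. So $r\in\J$ by Proposition \ref{closed}. Thus $\pi(s)\le c$. Similarly $\pi(t)\le c$, and $z$ is the least such projection.

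Finally, a projection below $z\pi(p)=\pi(s)$ lifts to some $r\le s$. If $t_r$ is the left cover of $xr$, then $c=\pi(r+t_r)\le z$ is central and $\pi(r)=c\,\pi(p)$.

\emph{Condition $(\beta)$ holds.} If $\pi(p)\wedge\pi(q)=0$, then $e=p\wedge q\in\J$. Let $y\in p\J\cap q\J$ and $d=e^\perp y$. A projection in $d\A$ lies below both $p-e$ and $q-e$, so it is zero. By Lemma \ref{small}(b), $d\J=0$. Hence $d=0$ and $y\in e\J$.

\medskip
(ii)$\Rightarrow$(i) Let $p,q\in\Pp(\A)$. We verify the hypotheses of Lemma \ref{unit}, using the lattice property of $\C$.

Lift $\pi(p)\vee\pi(q)$ to a projection $f$. By $(\alpha)$ and Lemma \ref{lift}(c), $f^\perp p$ and $f^\perp q$ lie in $\J_0$. Then $f+\LP(f^\perp(p+q)f^\perp)$ is a projection above $p$ and $q$.

Next lift $\pi(p)\wedge\pi(q)$ to a projection $r\le p$. In the same way $q^\perp r\in\J_0$. Replacing $r$ by $r-\RP(q^\perp r)$, we may assume that $r\le q$ too. The projections $p'=p-r$ and $q'=q-r$ satisfy $\pi(p')\wedge\pi(q')=0$. Choose $e$ for this pair by $(\beta)$, and put
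\[
k=e-\RP\big(e(2-p'-q')e\big).
\]
Then $k\le p',q'$ and $p'\J\cap q'\J=k\J$. So $m=r+k$ is a projection below $p$ and $q$. Let $g$ be any projection below $p$ and $q$. Since $\pi(g)\le\pi(m)$, the element $y=m^\perp g$ lies in $\J$. Also $y=(p-m)g=(q-m)g$, so $y\in p'\J\cap q'\J=k\J$. But $ky=0$. Hence $y=0$, and $m=p\wedge q$.
\end{proof}

\begin{remark}
Neither $(\alpha)$ nor $(\beta)$ can be omitted. If $p$ has infinite rank and corank on $H$, then $\K(H)+\mathbb Cp+\mathbb Cp^\perp$, with $\J=\K(H)$, satisfies everything except $(\alpha)$. By the last assertion of the theorem, it does not have the lattice property.

For $(\beta)$, let $H=L^2([0,1],\mathbb C^2)\otimes\ell^2(\Gamma)$ with $\Gamma$ uncountable. Let $\J=\J_0$ be the ideal of operators with separable range, and $\A=\J+M_2(C[0,1])\otimes1$. Take two distinct projections of $M_2(C[0,1])$ which have rank one everywhere and agree on $[0,\frac12]$. Their ranges in $H$ have nonseparable intersection, while their common lower bounds in $\A$ lie in $\J$. So they have no infimum.
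\end{remark}

\begin{corollary}\label{three}
(a) Suppose that no irreducible representation of $\A$ has height exactly two. Then $\A$ has the lattice property if and only if each commutator of two projections lies in a Rickart corner.

(b) Suppose that $\A$ is unital and that all its irreducible representations have height at least three. Then $\A$ has the lattice property if and only if it is Rickart.
\end{corollary}

\begin{proof}
Suppose that $[p,q]$ lies in a Rickart corner. Then $f=\RP([p,q])$ commutes with $p$ and $q$, because $[p,q]^*[p,q]$ does. A projection below $p$ and $q$ is annihilated by $[p,q]$, and hence by $f$. Thus $p\wedge q=f^\perp pq$, and $f+f^\perp(p+q-pq)$ is an upper bound for $p,q$. By Lemma \ref{unit}, both conditions are sufficient.

Conversely, assume the lattice property and apply Theorem \ref{main}. By Lemma \ref{thin}, the irreducible representations of $\A$ which vanish on $\J$ have height at most two. In case (b) there are none, so $1\in\J_0$. In case (a), each of them annihilates $p$ or $p\vee q-p$, and hence $p^\perp qp$. So $p^\perp qp\in\J$, and $(\alpha)$ gives $[p,q]\in\J_0$.
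\end{proof}

Part (b) covers $M_n(\mathcal B)$ for unital $\mathcal B$ and $n\ge3$. It also shows that \emph{a simple unital C*-algebra has the lattice property if and only if it is Rickart or has height at most two.}

When the lattice is complete, the extension becomes a direct sum.

\begin{proposition}\label{aw}
If $\A$ is unital and $\Pp(\A)$ is a complete lattice, then $\A$ is the direct sum of an AW*-algebra and a thin algebra.
\end{proposition}

\begin{proof}
We first check that Kaplansky's additivity argument applies. Let $(v_i)$ be partial isometries whose initial projections $s_i$ and final projections $t_i$ are all pairwise orthogonal. Put $s=\bigvee s_i$, $t=\bigvee t_i$ and $q_\pm=\bigvee\frac12(s_i+t_i\pm(v_i+v_i^*))$. Then $q_+q_-=0$ and $q_++q_-=s+t$, and conjugation by $1-2t$ interchanges $q_+$ and $q_-$. So $u=q_+-q_-$ satisfies $u^2=s+t$ and $us=tu$. Thus $s$ and $t$ are Murray--von Neumann equivalent, written $s\sim t$.

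Apply this to a maximal orthogonal family of copies of $M_3$. We obtain orthogonal equivalent projections $e_0,e_1,e_2$, with sum $e\in\R$, such that $e^\perp\A e^\perp$ contains no copy of $M_3$. Apply it again to a maximal family $(v_i)$ of nonzero partial isometries in $e\A e^\perp$ of the above kind. We obtain $s\le e^\perp$ and $t\le e$ with $s\sim t$, so $s\in\R$. Put $f=e^\perp-s$. By maximality and Lemma \ref{supp}, $(e-t)\A f=0$.

Let $c$ be the supremum of the unitary conjugates of $f$. It is central, and $c(e-t)=0$. Thus $ce=ct\sim cs\le e^\perp$. Since $ce\A e\cong M_3(ce_0\A e_0)$, this forces $ce=0$. Hence $c\A$ contains no copy of $M_3$, and $c\J=0$. On the other hand, $c^\perp\le e+s\in\R$. So $\J=c^\perp\A$ is Rickart. Having a complete projection lattice, it is an AW*-algebra \cite[\S4, Proposition 1]{ber}. Finally, $c\A\cong\A/\J$ is thin.
\end{proof}

\section{Comparison of the lattice and the positive angle properties}

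A \emph{block} of $\A$ is a direct summand $z\A$ of height two, where $z$ is minimal among the nonzero central projections of $\A$. For example, $M_2(C[0,1])$ is a block of itself. Distinct blocks are orthogonal, and each block has the lattice property. Let $\T_0(\A)$ be the algebraic sum of the blocks, and $\T(\A)$ its closure.

\emph{In this section $\A$ has no C*-subalgebra isomorphic to $\ell^\infty$.} This is true of every separable algebra.

\begin{lemma}\label{block}
If $\A$ has the lattice property, then $p^\perp\A p\subseteq\F(\A)+\T_0(\A)$ for all $p\in\Pp(\A)$.
\end{lemma}

\begin{proof}
Let $x\in p^\perp\A p$ have covers $s,t$ in $\tilde\A$. By \eqref{graph} they lie below $p\vee g(x)$, and so belong to $\A$. Suppose that $(r_n)$ were an infinite orthogonal sequence of nonzero projections below $s$. By Proposition \ref{central}(c), the map $S\mapsto\bigvee_{n\in S}r_n$ would be defined, injective and finitely additive on the subsets of $\mathbb N$. It would extend to an embedding of $\ell^\infty$. Hence $s$ is a finite sum of minimal projections, and it suffices to consider $xr$ for a minimal projection $r\le s$.

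Suppose first that $r\R\neq0$. A nonzero element of $r\R$ has left support $r$, so $r\in\R$. By Lemma \ref{supp}, each nonzero element of the Rickart algebra $r\A r$ is right invertible. So $r\A r=\mathbb Cr$ and $xr\in\F(\A)$.

Now suppose that $r\R=0$, and let $t_r\neq0$ be the left cover of $xr$. For $a\in\R$, the element $d=t_ra\in\J$ satisfies $(xr)^*d=0$, so $d=0$ by Lemma \ref{small}(c). Thus $z=r+t_r$ annihilates $\J$. As $z^\perp\A z\subseteq\R$, the projection $z$ is central.

If $c\le z$ is a central projection, one of $c$ and $z-c$ lies above $r$. That one fixes $xr$, so it lies above $t_r$ and equals $z$. Hence $z$ is a minimal central projection. The map $a\mapsto za$ factors through the thin algebra $\A/\J$, so $z\A$ has height two by Lemma \ref{thin}. It is a block containing $xr$.
\end{proof}

\begin{theorem}\label{sep}
Let $\A$ be a C*-algebra not containing $\ell^\infty$. The following are equivalent:

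(i) $\A$ has the lattice property;

(ii) for each $p\in\Pp(\A)$ there is a finite sum $w$ of units of distinct blocks such that $w^\perp p\in\Pp(\Z(\A))+\F(\A)$;

(iii) $\Pp(\A)\subseteq\Z(\A)+\K(\A)+\T(\A)$.
\end{theorem}

\begin{proof}
Let $(z_i)$ be the units of the blocks.

(i)$\Rightarrow$(ii) Each element of $\F(\A)+\T_0(\A)$ is annihilated by all but finitely many $z_i$. Hence $z_ip^\perp\A p\ne0$ for only finitely many $i$, since otherwise a norm convergent sum would contradict Lemma \ref{block}. Let $w$ be the sum of these $z_i$. The space $w^\perp p^\perp\A p$ lies in $\F(\A)+\T_0(\A)$ and is annihilated by every $z_i$, so it lies in $\F(\A)$. Apply Proposition \ref{local} to $w^\perp p$.

(ii)$\Rightarrow$(i) Enlarging $w$ preserves the condition, so the same $w$ can be used for two projections $p,q$. Then $wp$ and $wq$ have an infimum and a supremum in $w\A$. The projections $w^\perp p$ and $w^\perp q$ have positive angle, so they have an infimum and a supremum in $w^\perp\A$.

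(ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(ii) Write $p=c+k+b$ accordingly. The families $(\|z_ik\|)$ and $(\|z_ib\|)$ vanish at infinity. Let $I$ be the set of indices with $\|z_i(k+b)\|<\frac12$, and $w$ the sum of the finitely many other $z_i$. For $i\in I$, each $x\in z_ip^\perp\A p$ satisfies $x=[x,z_i(k+b)]$, so $x=0$. Thus $z_ip$ is central, and so is $z_i(k+b)$. Therefore
\[
w^\perp p=\Big(w^\perp c+\sum_{i\in I}z_i(k+b)\Big)+\Big(w^\perp k-\sum_{i\in I}z_ik\Big)\in\Z(\A)+\K(\A),
\]
and Proposition \ref{local} applies.
\end{proof}

\begin{corollary}
Let $\A$ be a C*-algebra not containing $\ell^\infty$.

(a) $\A$ has the positive angle property if and only if it has the lattice property and all its blocks are finite dimensional.

(b) If $\A$ has real rank zero, then the lattice property, the positive angle property and the equality $\A=\K(\A)+\Z(\A)$ are equivalent. If they hold and $\A$ is separable, then $\A$ is AF.
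\end{corollary}

\begin{proof}
The unit of a block is a sum $e+f$ of two minimal projections, neither of which is central.

(a) Assume the positive angle property, which implies the lattice property. A nonzero element of $f\A e$ has finite rank, and its supports are $e$ and $f$. So the block is finite dimensional. Conversely, if all blocks are finite dimensional, then $\T(\A)\subseteq\K(\A)$; apply Theorems \ref{sep} and \ref{angle}.

(b) In real rank zero, $e\A e=\mathbb Ce$ and $f\A f=\mathbb Cf$, so every block is finite dimensional. Also $\A$ is the closed span of its projections. The equivalences now follow from (a) and Theorem \ref{angle}. Under the positive angle property, any finite set of projections generates a finite dimensional algebra \cite[Theorem 5.2]{akt}. This gives the last assertion.
\end{proof}

The algebra $\mathcal B(\ell^2)$ shows that the hypothesis on $\ell^\infty$ cannot be dropped in this section.

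\end{document}
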